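\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{On adjoints of valuated matroids of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every valuated matroid of rank three has an adjoint, which
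settles a question left open by J.~Wang. The adjoint is given by a closed
formula, and it is the smallest one once the values on triples containing
two lines through a common point are prescribed. By iteration, it yields a
canonical embedding of the valuated matroid in a valuated projective plane,
hence in the boundary at infinity of a Euclidean building of type $A_2$.
\end{abstract}

\maketitle

\section*{Introduction}

The lines spanned by a finite configuration in a projective plane form a
second configuration, in the dual plane. The combinatorial version of this
construction is the notion of \emph{adjoint} of a matroid, due to Cheung
\cite{Che74}. An adjoint need not exist: the V\'amos matroid, of rank $4$,
has none. In rank $3$ there is always one, in which three distinct lines are
dependent exactly when they have a common point. This is the first step in
Hall's free completion of a configuration to a projective plane
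\cite{Hal43}.

Over a valued field, the valuations of the determinants of a configuration
form a \emph{valuated matroid} in the sense of Dress and Wenzel
\cite{DW92}. These objects are the Pl\"ucker coordinates of tropical linear
spaces \cite{Spe08}, and they are closely related to Euclidean buildings of
type $A$, see \cite{DT98,JSY07,Hir19}. In rank $2$ they are metric trees
\cite{SS04}. In rank $3$ they describe tropical planes, and many of them do
not come from any field.

Wang \cite{Wan24} extended the notion of adjoint to valuated matroids, in
order to study the incidence geometry of tropical linear spaces. He showed
that adjoints exist for the valuated matroids that come from a field, and
for those supported on a direct sum of finite projective spaces. He left
open whether all valuated matroids of rank $3$ have adjoints
\cite[\S 5.3]{Wan24}. It is announced there that the question will be taken
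up elsewhere; we know of no published answer. The difficulty is that three
lines may now be \emph{nearly} concurrent. One has to assign an order of
concurrency to all triples of lines at once, subject to the tropical
Pl\"ucker relations, and this order is not a function of the six points that
span the three lines.

In this article we show that the answer is positive, and that the order of
concurrency can be given by a formula.

Let us state the results precisely. Let $\Rb=\RR\cup\{\infty\}$, and let
$\mu$ be a valuated matroid of rank $3$ on a finite set $E$, with values in
$\Rb$. As in \cite{Wan24}, we suppose that its underlying matroid $M$ is
simple. A pair $ab\in\binom E2$ spans a line of $M$, and the function
$\mu(a,b,\cdot)$ plays the role of an equation of this line. For three
functions $u,v,w:E\to\Rb$ and a triple $B\subset E$, let
\[
\per_B(u,v,w)=\min\{\,u(a)+v(b)+w(c)\ :\ \{a,b,c\}=B\,\},
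\]
and define
\begin{equation}\label{eq:D}
D_\mu(u,v,w)=\max_{B\text{ basis of }M}\bigl(\per_B(u,v,w)-\mu(B)\bigr).
\end{equation}
If $u,v,w$ are the valuations of three linear forms, each basis $B$ gives a
lower bound for the valuation of their determinant, and $D_\mu$ is the best
of these bounds. Our main result is that these lower bounds fit together,
whether or not there is a field. The definition of an adjoint is recalled in
\S\ref{ss:adjoint}.

\begin{theorem}[Adjoint]\label{thm:adjoint}
The function
\[
\Sigma(ab,cd,gh)=D_\mu\bigl(\mu(a,b,\cdot),\,\mu(c,d,\cdot),\,\mu(g,h,\cdot)\bigr)
\]
is a valuated matroid of rank $3$ on $\binom E2$, and it is an adjoint of
$\mu$. Furthermore:
\begin{enumerate}
\item Three pairs form a basis of $\Sigma$ if and only if they span three
distinct lines of $M$ with no common point.
\item For all pairs $ab$, $ac$, $gh$, we have
\begin{equation}\label{eq:meet}
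\Sigma(ab,ac,gh)=\mu(a,b,c)+\mu(a,g,h).
\end{equation}
\item Every valuated matroid $\Sigma'$ of rank $3$ on $\binom E2$ that
satisfies \eqref{eq:meet} satisfies $\Sigma'\geq\Sigma$.
\end{enumerate}
\end{theorem}

Thus $\Sigma$ is a piecewise linear function of $\mu$, and it inherits all
the symmetries of $\mu$. By \cite[Theorem D]{Wan24}, it follows that any two
points of the tropical plane $\Trop\mu$ lie on a tropical line contained in
$\Trop\mu$; this was obtained there for trivial valuations. The V\'amos
matroid shows that rank $3$ cannot be replaced by rank $4$.

Taking the adjoint twice adds an intersection point to each pair of disjoint
lines. This leads to a valuated form of Hall's theorem. A \emph{quadrangle}
is a set of four points, no three of them collinear.

\begin{theorem}[Completion]\label{thm:completion}
Suppose that $M$ contains a quadrangle, and let $\Pi$ be the free projective
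completion of $M$. Then $\mu$ extends to a valuated matroid on $\Pi$ whose
bases are the non-collinear triples. The extension is canonical up to
rescaling. In particular, every permutation of $E$ that preserves $\mu$ up
to rescaling extends to a collineation of $\Pi$ with the same property.
\end{theorem}

A point of a Euclidean building of type $A_2$ defines a \emph{valuation}
$\nu$ on the projective plane at infinity. It measures the proximity of two
points, or of two lines, as seen from that point (see
\S\ref{ss:building}). Combining Theorem \ref{thm:completion} with a theorem
of Struyve and Van Maldeghem \cite{SVM11}, we obtain the analogue in rank
$3$ of the description of rank $2$ valuated matroids by trees.

\begin{corollary}\label{cor:building}
Suppose that $M$ contains a quadrangle. Then $E$ is a set of points at
infinity of a real Euclidean building of type $A_2$, possibly exotic, in
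such a way that, after rescaling $\mu$,
\[
\mu(a,b,c)=\nu(a,b)+\nu(a,c)+\nu(ab,ac)
\]
for all distinct $a,b,c\in E$.
\end{corollary}

The proof of Theorem \ref{thm:adjoint} has three steps. In Section
\ref{s:det}, we compute $D_\mu$ when two of the three lines meet, and we
express it in general as the maximum of a sum of three Busemann-type
functions. The latter expression is an instance of K\H{o}nig--Egerv\'ary
duality; a formula of this kind for affine buildings is due to Le
\cite{Le21}. In Section \ref{s:free}, we add a point to two disjoint lines.
The main point is that this can be done without changing $D_\mu$ on any
triple of old lines, which we prove by moving along the tree transverse to
the new point. In Section \ref{s:proof}, we may then suppose that any two
lines meet, and the Pl\"ucker relations for $\Sigma$ reduce to those for
$\mu$.

\section{Preliminaries}\label{s:prelim}

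\subsection{Valuated matroids and covectors}
We refer to \cite{DW92}, \cite[\S 5.2]{Mur00} and \cite{BEZ21}. Let $E$ be a
finite set and let $\mu:\binom Ed\to\Rb$ be not identically $\infty$. We
regard $\mu$ as a symmetric function of $d$ variables, equal to $\infty$
when two of them coincide. A function $w:E\to\Rb$, not identically $\infty$,
is a \emph{covector} of $\mu$ if
\begin{equation}\label{eq:cov}
w(g)+\mu(B)\ \geq\ \min_{a\in B}\bigl(w(a)+\mu(B-a+g)\bigr)
\end{equation}
for all $g\in E$ and $B\in\binom Ed$. The set of covectors is stable under
pointwise minimum and under addition of real constants.

The function $\mu$ is a \emph{valuated matroid} of rank $d$ if all the
functions $\mu(a_1,\dots,a_{d-1},\cdot)$ satisfy \eqref{eq:cov}. Those that
are not identically $\infty$, and their translates by constants, are the
\emph{cocircuits}. Every covector is a minimum of finitely many cocircuits
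\cite{MT01}. The covectors modulo constants form the tropical linear space
$\Trop\mu$. The sets $B$ with $\mu(B)<\infty$ are the bases of the
\emph{underlying matroid} $M$. A \emph{rescaling} replaces $\mu(B)$ by
$\mu(B)+\sum_{a\in B}s_a$ and each covector $w$ by $w+s$, for some
$s\in\RR^E$. A function on an infinite set is called a valuated matroid if
its restrictions to all large enough finite subsets are.

In rank $2$, the definition amounts to the relations
\begin{equation}\label{eq:four}
\theta(b,c)+\theta(g,h)\ \geq\
\min\{\theta(b,g)+\theta(c,h),\ \theta(b,h)+\theta(c,g)\}.
\end{equation}
They hold in particular when $\theta$ is \emph{ultrametric}, by which we
mean that $\theta(a,c)\geq\min\{\theta(a,b),\theta(b,c)\}$ for all $a,b,c$.

In rank $3$, each function $\mu(a,\cdot,\cdot)$ satisfies \eqref{eq:four}.
We call these the \emph{three-term relations with pivot $a$}. Conversely, we
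will use the following criterion \cite[Theorem 5.2.25]{Mur00}: \emph{if the
support of $\mu:\binom E3\to\Rb$ is the set of bases of a matroid, and if
$\mu$ satisfies all three-term relations, then $\mu$ is a valuated matroid.}

\subsection{Lines}
Suppose that $\mu$ has rank $3$ and is \emph{simple}, that is, $M$ has no
loops and no parallel elements. The elements of $E$ are called \emph{points}
and the flats of rank $2$ are called \emph{lines}. If $a,b$ are distinct
points of a line $\ell$, the cocircuit $\mu(a,b,\cdot)$ is infinite exactly
on $\ell$. By the three-term relations it depends on $a,b$ only through an
additive constant. We call it, and its translates, the \emph{cocircuits of
$\ell$}. They extend canonically to any simple valuated matroid of rank $3$
that extends $\mu$.

\subsection{Initial matroids}
For $x\in\RR^E$ write $x(B)=\sum_{a\in B}x_a$, and let
\[
\varphi(x)=\min_B\bigl(\mu(B)-x(B)\bigr).
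\]
The sets $B$ attaining this minimum are the bases of a matroid $M_x$, whose
rank function we denote by $\rk_x$. The vector $x$ is a covector if and only
if $M_x$ has no loops, see \cite{Spe08}. For a covector $w$, let
\[
\beta_w(x)=\min_{a\in E}\bigl(w(a)-x_a\bigr),\qquad
F_w(x)=\{a\in E: w(a)-x_a>\beta_w(x)\}.
\]
One may think of $\beta_w$ as a Busemann function at $w$, and of $F_w(x)$ as
the direction of $w$ at $x$. For $C\subset E$ and small $\varepsilon>0$, the
definitions give
\begin{equation}\label{eq:rates}
\begin{aligned}
\varphi(x+\varepsilon\one_C)&=\varphi(x)-\varepsilon\rk_x(C),\\
\beta_w(x+\varepsilon\one_C)&=
\begin{cases}\beta_w(x)&\text{if }C\subset F_w(x),\\
\beta_w(x)-\varepsilon&\text{otherwise.}\end{cases}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:flat}
The set $F_w(x)$ is a proper flat of $M_x$.
\end{lemma}

\begin{proof}
By rescaling and adding constants, we may suppose that $x=0$,
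$\varphi(x)=0$ and $\beta_w(x)=0$. Let $B_0$ be a basis of $F_w(x)$ in
$M_x$, and extend it to a basis $B$ of $M_x$. If $w(g)=0$, then
\eqref{eq:cov} gives $a\in B$ with $w(a)=0$ and $\mu(B-a+g)=0$. As
$a\notin B_0$, the element $g$ is not in the closure of $B_0$.
\end{proof}

If $\mu$ has rank $3$ and $x\in\RR^E$ is a covector, we set
\[
d_x(a,b)=\min_{k\in E}\bigl(\mu(a,b,k)-x_a-x_b-x_k\bigr)-\varphi(x)\ \geq 0 .
\]
It vanishes if and only if $a$ and $b$ are independent in $M_x$.

\begin{lemma}\label{lem:ultra}
If $w$ is a covector with $w\geq x$, then
$w(a)-x_a\geq\min\{w(b)-x_b,\ d_x(a,b)\}$ for all $a,b$. The function $d_x$
is ultrametric.
\end{lemma}

\begin{proof}
We may suppose that $x=0$ and $\varphi(x)=0$. Choose a basis
$B=\{b,g,h\}$ of $M_x$ containing $b$. By \eqref{eq:cov},
\[
w(a)\geq\min\{w(b)+\mu(a,g,h),\ w(g)+\mu(a,b,h),\ w(h)+\mu(a,b,g)\},
\]
which gives the first assertion. The second follows by taking
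$w=d_x(\cdot,c)=\min_k\mu(\cdot,c,k)$.
\end{proof}

\subsection{Quotients and adjoints}\label{ss:adjoint}
Let $\mu$ have rank $3$. A valuated matroid $\theta$ of rank $2$ on $E$ is a
\emph{quotient} of $\mu$ if its cocircuits are covectors of $\mu$, that is,
if the tropical line $\Trop\theta$ is contained in $\Trop\mu$. The
contractions $\mu(a,\cdot,\cdot)$ are examples. The quotients modulo
constants form a subset $\Dr^1(\mu)$ of the tropical projective space with
coordinates indexed by $\binom E2$. \emph{The pointwise minimum of two
quotients is a quotient}, see \cite[Corollary 6.6]{FM19}; this was first
stated by Frenk \cite{Fre13}.

Over a field, the lines of a plane form a plane in Pl\"ucker coordinates.
Wang's notion \cite[\S 5]{Wan24} asks for such a plane inside $\Dr^1(\mu)$.
We use it in the following form.

\begin{definition}
An \emph{adjoint} of $\mu$ is a valuated matroid $\Sigma$ of rank $3$ on
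$\binom E2$ such that $\Trop\Sigma\subset\Dr^1(\mu)$, and such that each
contraction $\mu(a,\cdot,\cdot)$ is a cocircuit of $\Sigma$.
\end{definition}

\section{The determinant of three covectors}\label{s:det}

In this section $\mu$ has rank $3$, and $D=D_\mu$ is defined by
\eqref{eq:D}. The function $D$ is symmetric, it is unchanged by rescaling,
and adding a constant to one argument adds this constant to its value.

\subsection{Special triples}

\begin{lemma}\label{lem:infinite}
Suppose that $\mu$ is simple, and let $L,L',L''$ be cocircuits of lines
$\ell,\ell',\ell''$. Then $D(L,L',L'')=\infty$ if and only if two of the
lines coincide or the three lines have a common point.
\end{lemma}

\begin{proof}
By the Frobenius--K\"onig theorem, $\per_B(L,L',L'')=\infty$ if and only if
$r$ of the three lines contain the same $4-r$ points of $B$, for some
$r\in\{1,2,3\}$. The case $r=1$ does not occur for a basis. The other two
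cases are those of the statement, since any point, and any pair of points,
lies in a basis.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $\{a,b,c\}$ be a basis and $w$ a covector. Then
\[
D\bigl(\mu(a,b,\cdot),\,\mu(a,c,\cdot),\,w\bigr)=\mu(a,b,c)+w(a).
\]
\end{lemma}

\begin{proof}
For $B=\{a,b,c\}$, the permanent is $2\mu(a,b,c)+w(a)$, whence the
inequality $\geq$. Now let $B$ be any basis. By \eqref{eq:cov}, we can write
$B=\{g,h,k\}$ with $w(g)+\mu(a,h,k)\leq w(a)+\mu(B)$. By the three-term
relation with pivot $a$, we may suppose, exchanging $h$ and $k$ if
necessary, that $\mu(a,b,h)+\mu(a,c,k)\leq\mu(a,b,c)+\mu(a,h,k)$. So the
permanent on $B$ is at most
\[
\mu(a,b,h)+\mu(a,c,k)+w(g)\leq\mu(a,b,c)+w(a)+\mu(B).\qedhere
\]
\end{proof}

\subsection{A variational formula}

\begin{proposition}\label{prop:var}
Suppose that $M$ has no loops. Let $w_1,w_2,w_3$ be covectors, and let
$f=\beta_{w_1}+\beta_{w_2}+\beta_{w_3}-\varphi$. Then
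$f(x)\leq D(w_1,w_2,w_3)$ for all $x\in\RR^E$. If $D(w_1,w_2,w_3)$ is
finite, equality holds for some covector $x\in\RR^E$.
\end{proposition}

\begin{proof}
Let $B$ be a basis of $M_x$. Then
$\per_B(w_1,w_2,w_3)\geq x(B)+\sum_i\beta_{w_i}(x)$ and
$\mu(B)=x(B)+\varphi(x)$, which gives the inequality.

Suppose that $D(w_1,w_2,w_3)$ is finite, and let $B$ attain the maximum in
\eqref{eq:D}. By linear programming duality for the assignment problem,
there are real numbers $c_1,c_2,c_3$ and $(y_a)_{a\in B}$ such that
$c_i+y_a\leq w_i(a)$ and
$\sum_ic_i+\sum_ay_a=\per_B(w_1,w_2,w_3)$. Let $x=\min_i(w_i-c_i)$. This is
a covector. Its coordinates are finite, since an element at which all three
$w_i$ are infinite would lie in a basis with infinite permanent. We have
$\beta_{w_i}(x)\geq c_i$, and $x_a\geq y_a$ for $a\in B$. Hence
\[
f(x)\geq\sum_ic_i+x(B)-\mu(B)\geq\per_B(w_1,w_2,w_3)-\mu(B).\qedhere
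\]
\end{proof}

\section{The free intersection point of two lines}\label{s:free}

In this section $\mu$ is simple of rank $3$, and $\ell_1,\ell_2$ are two
disjoint lines, with cocircuits $u$ and $v$. We construct an extension
$\wh\mu$ of $\mu$ by a point $e$ that lies on both lines, and we then show
that it does not change the determinants of the old lines.

\subsection{Construction}
For $a\in E$, let $t_a=u(a)-v(a)\in[-\infty,\infty]$. It equals $+\infty$
exactly on $\ell_1$ and $-\infty$ exactly on $\ell_2$. For $t\in\RR$, let
\[
z(t)=\min(u,\,v+t).
\]
This is a covector with finite coordinates, and
\begin{equation}\label{eq:sides}
F_u(z(t))=\{a:t_a>t\},\qquad F_v(z(t))=\{a:t_a<t\}.
\end{equation}
We abbreviate $d_{z(t)}$ to $d_t$, and we define
\[
\theta(a,b)=\min\{u(a)+v(b),\ u(b)+v(a)\}+
\begin{cases}d_t(a,b)&\text{if }t_a=t_b=t\in\RR,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:theta}
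If $t\in\RR$ and $t_a\leq t\leq t_b$, then, writing $z=z(t)$,
\[
\theta(a,b)=z_a+z_b-t+d_t(a,b)=\min_k\bigl(\mu(a,b,k)-z_k\bigr)-\varphi(z)-t .
\]
\end{lemma}

\begin{proof}
We have $z_a=u(a)$ and $z_b=v(b)+t$, and the minimum in the definition of
$\theta$ is $u(a)+v(b)$. It remains to see that $d_t(a,b)=0$ when
$t_a<t_b$. In that case one of the two flats \eqref{eq:sides} contains
exactly one of $a$ and $b$. As $M_z$ has no loops, $a$ and $b$ are
independent in $M_z$.
\end{proof}

\begin{proposition}\label{prop:ext}
Let $\wh\mu$ be the function on triples of $E\sqcup\{e\}$ that extends $\mu$
and satisfies $\wh\mu(e,a,b)=\theta(a,b)$. Then $\wh\mu$ is a simple
valuated matroid. The only lines of $M$ that pass through $e$ are $\ell_1$
and $\ell_2$.
\end{proposition}

\begin{proof}
For $a\neq b$, we have $\theta(a,b)=\infty$ if and only if both points lie
on $\ell_1$ or both lie on $\ell_2$. Since these lines are disjoint, the
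support of $\wh\mu$ is a simple matroid, as described. It remains to check
the three-term relations that involve $e$.

We first take $e$ as the pivot. Let
$\rho(a,b)=\theta(a,b)-z_a(0)-z_b(0)$. Then $\rho(a,b)$ is the sum of two
terms. The first is $\rho_0(a,b)=\min(|t_a|,|t_b|)$ if $t_a$ and $t_b$ are
both positive or both negative, and $\rho_0(a,b)=0$ otherwise. The second is
$d_t(a,b)$ if $t_a=t_b=t\in\RR$, and $0$ otherwise. We claim that
$\rho(a,c)\geq\min\{\rho(a,b),\rho(b,c)\}$. If $t_a,t_b,t_c$ are distinct,
this holds because $\rho_0$ is ultrametric. If $t_b$ equals exactly one of
$t_a,t_c$, then $\rho(a,c)$ is one of the two terms on the right. If
$t_a=t_c\neq t_b$, then $\rho(a,c)\geq|t_a|\geq\rho(a,b)$. If all three are
equal, we apply Lemma \ref{lem:ultra}, or else $\rho(a,c)=\infty$. So $\rho$
is ultrametric, and $\theta$ satisfies \eqref{eq:four}.

We now take a pivot $a\in E$. The function $\theta(a,\cdot)$ is a covector
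of $\mu$. Indeed, it is $u+v(a)$ if $t_a=+\infty$, and $v+u(a)$ if
$t_a=-\infty$. If $t_a$ is finite, Lemma \ref{lem:theta} with $t=t_a$ shows
that it is a minimum of cocircuits. Since $\theta(a,a)=\infty$, the
inequality \eqref{eq:cov} for this covector and $B=\{a,g,h\}$ reads
\[
\theta(a,b)+\mu(a,g,h)\geq
\min\{\theta(a,g)+\mu(a,b,h),\ \theta(a,h)+\mu(a,b,g)\}.
\]
These are the remaining relations.
\end{proof}

We denote by $\wh L$ the canonical extension to $E\sqcup\{e\}$ of a
cocircuit $L$ of $\mu$. If $L=\mu(a,b,\cdot)$, then $\wh L(e)=\theta(a,b)$.

\subsection{The transverse tree}
The function $\theta$ is a valuated matroid of rank $2$, and $u,v$ are among
its cocircuits. Let $\T\subset\RR^E$ be the set of its covectors with finite
coordinates. Modulo constants, $\T$ is a tree, and it contains the geodesic
$t\mapsto z(t)$. For $x\in\T$, let
\[
\psi(x)=\min_{a,b}\bigl(\theta(a,b)-x_a-x_b\bigr),
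\]
and let $N_x$ be the corresponding initial matroid of $\theta$. It has rank
$2$ and no loops. We call its parallel classes the \emph{branches} at $x$.
By \eqref{eq:rates} applied to $\theta$, the function $\psi$ decreases at
rate $1$ when $x$ moves in the direction $\one_C$ of a branch $C$.

For a cocircuit $L$ of $\mu$ and $x\in\T$, we set
\[
\eta_L(x)=\wh L(e)-\beta_L(x)-\psi(x)+\varphi(x).
\]
This function is unchanged when a constant is added to $x$ or to $L$. It
measures how close the line passes to $e$, as seen from $x$. It is
identically $\infty$ for the cocircuits of $\ell_1$ and $\ell_2$, and it is
finite, continuous and piecewise linear for the others.

\begin{lemma}\label{lem:branch}
Let $x\in\T$, and let $L$ be a cocircuit of a line $\ell$.
\begin{enumerate}
\item Every branch $C$ at $x$ satisfies $\rk_x(C)\leq2$.
\item We have $\eta_L(x)\geq0$. If $\eta_L(x)>0$, then $F_L(x)$ is a branch
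at $x$, and it contains $\ell$. In particular $F_u(x)$ and $F_v(x)$ are
branches.
\item If $t\in\RR$ and $t_a\leq t\leq t_b$ for two distinct points
$a,b\in\ell$, then $\eta_L(z(t))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $x$ to $\wh x$ by $\wh x_e=\psi(x)-\varphi(x)$, and let $\wh M$ be
the initial matroid of $\wh\mu$ at $\wh x$. Its bases are those of $M_x$,
together with those of $N_x$ with $e$ added. So $\wh M\setminus e=M_x$ and
$\wh M/e=N_x$. The flats of rank $2$ of $\wh M$ that contain $e$ are
therefore the sets $C\cup\{e\}$, where $C$ is a branch. This gives (i).

We have $\eta_L(x)=\wh L(e)-\wh x_e-\beta_L(x)$. This is nonnegative, by
\eqref{eq:cov} applied to $\wh L$, to $e$ and to a basis of $M_x$. If it is
positive, then $F_{\wh L}(\wh x)=F_L(x)\cup\{e\}$. By Lemma \ref{lem:flat}
this is a proper flat of $\wh M$. It contains $e$ and $\ell$, and $N_x$ has
no loops, so it has rank $2$. This gives (ii).

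Finally $\theta(g,h)\geq z_g(t)+z_h(t)-t$ for all $g,h$, with equality when
$g\in\ell_2$ and $h\in\ell_1$. Hence $\psi(z(t))=-t$, and (iii) is a
restatement of Lemma \ref{lem:theta}.
\end{proof}

We will need the path from a point $x\in\T$ to the geodesic $z$. Let
$\sigma=\beta_u(x)$ and $\tau=\beta_v(x)$, and define
\begin{equation}\label{eq:path}
y=\min(u-\sigma,\,v-\tau)=z(\sigma-\tau)-\sigma,\qquad
x^s=\min(x+s,\,y)\quad(s\geq0).
\end{equation}
The path $x^s$ lies in $\T$, starts at $x$, and equals $y$ for large $s$.
Along it we have $\beta_u=\sigma$ and $\beta_v=\tau$. As long as
$x^s\neq y$, it moves in the direction $\one_{C_s}$, where
\[
C_s=\{a:y_a>x^s_a\}=F_u(x^s)\cap F_v(x^s)\neq\emptyset .
\]
Two branches that meet are equal, so $C_s=F_u(x^s)=F_v(x^s)$ is a branch.

The next lemma is the sense in which the point $e$ is free.

\begin{lemma}\label{lem:free}
Let $x\in\T$. If $\eta_L(x)>0$, then $F_L(x)$ is equal to $F_u(x)$ or to
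$F_v(x)$.
\end{lemma}

\begin{proof}
Suppose not, and let $a,b$ be two distinct points of the line of $L$. They
lie in the branch $F_L(x)$, hence outside $F_u(x)\cup F_v(x)$. With the
notation \eqref{eq:path}, this means that $u(a)-\sigma=x_a=v(a)-\tau$, and
likewise for $b$. Thus $t_a=t_b=\sigma-\tau$, and $\eta_L(y)=0$ by Lemma
\ref{lem:branch}(iii).

We now follow $\eta_L$ along the path $x^s$. Since $y_a=x_a$, the branch
$C_s$ never contains $a$. So whenever $\eta_L(x^s)>0$ and $x^s\neq y$, the
branch $F_L(x^s)$ is disjoint from $C_s$. By \eqref{eq:rates}, the right
derivative of $\eta_L(x^s)$ is then $1+1-\rk_{x^s}(C_s)$, which is
nonnegative by Lemma \ref{lem:branch}(i). Hence
$\eta_L(y)\geq\eta_L(x)>0$, a contradiction.
\end{proof}

\subsection{Invariance of the determinant}

\begin{proposition}\label{prop:inv}
For all cocircuits $L_1,L_2,L_3$ of $\mu$, we have
\[
D_{\wh\mu}(\wh L_1,\wh L_2,\wh L_3)=D_\mu(L_1,L_2,L_3).
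\]
\end{proposition}

\begin{proof}
Denote the two sides by $\wh D$ and $D$. Clearly $\wh D\geq D$. Since $e$
lies on only two lines of $M$, Lemma \ref{lem:infinite} shows that $D$ is
infinite if $\wh D$ is. So we suppose that $\wh D$ is finite. In particular
the three lines are distinct. Write $\beta_i$, $\eta_i$, $F_i$ for
$\beta_{L_i}$, $\eta_{L_i}$, $F_{L_i}$, and let
$f=\beta_1+\beta_2+\beta_3-\varphi$. Recall that $f\leq D$.

By Proposition \ref{prop:var}, there is a covector $\wh x$ of $\wh\mu$, with
finite coordinates, such that
$\wh D=\sum_i\beta_{\wh L_i}(\wh x)-\wh\varphi(\wh x)$, where $\wh\varphi$
is the function $\varphi$ of $\wh\mu$. Let $x$ be the restriction of $\wh x$
to $E$. We have
\begin{equation}\label{eq:betahat}
\beta_{\wh L_i}(\wh x)=\min\{\beta_i(x),\ \wh L_i(e)-\wh x_e\}.
\end{equation}
If some basis of the initial matroid at $\wh x$ avoids $e$, then
$\wh\varphi(\wh x)=\varphi(x)$, so that $\wh D\leq f(x)\leq D$ and we are
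done.

Otherwise all these bases contain $e$. As the initial matroid has no loops,
it follows that $x\in\T$, and $\wh\varphi(\wh x)=\psi(x)-\wh x_e$. For
$\{i,j,k\}=\{1,2,3\}$, define on $\T$
\[
G_i=\wh L_i(e)+\beta_j+\beta_k-\psi=f+\eta_i,\qquad G=\min_iG_i .
\]
By \eqref{eq:betahat}, $\wh D\leq G(x)$. At a point of $\T$ where some
$\eta_i$ vanishes, we have $G=f\leq D$. It is therefore enough to join $x$
to such a point by a path along which $G$ does not decrease. We do this in
two stages, and we stop as soon as one of the $\eta_i$ vanishes.

We first follow the path \eqref{eq:path}. As long as the three $\eta_i$ are
positive and $x^s\neq y$, Lemma \ref{lem:free} gives
$F_1(x^s)=F_2(x^s)=F_3(x^s)=C_s$. So the $\beta_i$ are constant while $\psi$
decreases, and $G$ increases. If we have not stopped, we reach $y$. Since
$G$ and the $\eta_i$ are unchanged by adding constants, we may now start
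from a point $z(t_0)$ at which the three $\eta_i$ are positive.

By Lemma \ref{lem:free}, two of the three sets $F_i(z(t_0))$ are equal to
the same one of the two sets \eqref{eq:sides}. The construction is symmetric
in $u$ and $v$, so we may suppose that
$F_1(z(t_0))=F_2(z(t_0))=\{a:t_a>t_0\}$. Let $t_1>t_0$ be the minimum of
$t_a$ over the points $a$ of the lines of $L_1$ and $L_2$. It is finite,
because these two lines are not both equal to $\ell_1$. By Lemma
\ref{lem:branch}(iii), one of $\eta_1,\eta_2$ vanishes at $z(t_1)$.

We now increase $t$ from $t_0$, so we stop at the latest at $t_1$. The point
$z(t)$ moves in the direction of the branch $C=\{a:t_a>t\}$. Before we stop,
$C$ contains the lines of $L_1$ and $L_2$, so
$F_1(z(t))=F_2(z(t))=C$ by Lemma \ref{lem:branch}(ii). Thus $\beta_1$ and
$\beta_2$ are constant, $\beta_3$ decreases at rate at most $1$, and $\psi$
decreases at rate $1$. None of the $G_i$ decreases, which completes the
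proof.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{The adjoint}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
Assertion (i) is Lemma \ref{lem:infinite}. Two distinct lines have at most
one common point, so the support of $\Sigma$ is the set of bases of a
matroid of rank $3$. Assertion (ii) is Lemma \ref{lem:meet} if $\{a,b,c\}$
is a basis. Otherwise both sides of \eqref{eq:meet} are infinite.

We apply Proposition \ref{prop:ext} successively to the pairs of disjoint
lines of $M$. This gives a simple extension $\mu'$ of $\mu$ in which any two
lines of $M$ meet. We keep the same names for the lines of $M$, their
cocircuits, and their extensions to $\mu'$. By Proposition \ref{prop:inv},
the function $D=D_\mu$ on these cocircuits can be computed in $\mu'$.

We check the three-term relations for $\Sigma$. Let $L_0,\dots,L_4$ be
cocircuits of lines $m_0,\dots,m_4$ of $M$, and take $L_0$ as the pivot. If
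$m_i=m_0$ for some $i\geq1$, all three terms are infinite. Otherwise let
$a_i$ be the point of $\mu'$ common to $m_0$ and $m_i$. Choose another point
$c_i$ of $m_i$ and write $L_i=\mu'(a_i,c_i,\cdot)+\lambda_i$. The number
$\kappa_i=L_0(c_i)+\lambda_i$ is finite. As $L_0$ is a translate of
$\mu'(a_i,b,\cdot)$ for any other point $b$ of $m_0$, Lemma \ref{lem:meet}
gives
\begin{equation}\label{eq:pencil}
D(L_0,L_i,L)=\kappa_i+L(a_i)
\end{equation}
for every cocircuit $L$ of $\mu$. Fix a point $g\notin m_0$. If
$a_i\neq a_j$, then $\mu'(a_i,a_j,\cdot)$ is a translate of $L_0$, whence
\[
L_j(a_i)=\mu'(a_i,a_j,c_j)+\lambda_j=\mu'(a_i,a_j,g)+\kappa_j-L_0(g).
\]
Therefore
\[
D(L_0,L_i,L_j)=\mu'(g,a_i,a_j)+\kappa_i+\kappa_j-L_0(g).
\]
This also holds when $a_i=a_j$, both sides being infinite. So the three-term
relation for $D$ with pivot $L_0$ follows from the one for $\mu'$ with pivot
$g$. We conclude that $\Sigma$ is a valuated matroid.

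By \eqref{eq:pencil}, every cocircuit of $\Sigma$ is a translate of the
restriction to $\binom E2$ of $\mu'(a,\cdot,\cdot)$, for some point $a$ of
$\mu'$. This restriction is a valuated matroid of rank $2$, and its
cocircuits are restrictions of cocircuits of $\mu'$. So it is a quotient of
$\mu$. Every covector of $\Sigma$ is a minimum of cocircuits, hence a
quotient too, and $\Trop\Sigma\subset\Dr^1(\mu)$. Each point $a\in E$ lies
in a basis $\{a,b,c\}$, and then \eqref{eq:meet} shows that
$\mu(a,\cdot,\cdot)$ is a cocircuit of $\Sigma$. Thus $\Sigma$ is an adjoint
of $\mu$.

It remains to prove (iii). Let $\Sigma'$ be a valuated matroid satisfying
\eqref{eq:meet}. For $a\in E$, let $P_a=\mu(a,\cdot,\cdot)$, seen as a
function on $\binom E2$. Let $B=\{a,b,c\}$ be a basis of $M$. By
\eqref{eq:meet}, $P_c$ is a cocircuit of $\Sigma'$, and
\begin{gather*}
\Sigma'(ab,ac,\cdot)=P_a+\mu(B),\qquad \Sigma'(ab,bc,\cdot)=P_b+\mu(B),\\
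\Sigma'(ab,ac,bc)=2\mu(B),\qquad P_c(ab)=\mu(B).
\end{gather*}
Lemma \ref{lem:meet}, applied to $\Sigma'$, then gives
\begin{equation}\label{eq:bidual}
D_{\Sigma'}(P_a,P_b,P_c)=\mu(B).
\end{equation}
So for every basis $S$ of $\Sigma'$ we have
$\Sigma'(S)\geq\per_S(P_a,P_b,P_c)-\mu(B)$. This permanent is also the
permanent on $B$ of the three cocircuits defined by the pairs in $S$. Taking
the maximum over $B$, we get $\Sigma'(S)\geq\Sigma(S)$. For the other
triples $\Sigma'$ is infinite, and there is nothing to prove.
\end{proof}

\subsection{The completion}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Restrict $\Sigma$ to one pair of points on each line. We obtain a simple
valuated matroid $\mu^*$ on the set of lines of $M$, well defined up to
rescaling. By Theorem \ref{thm:adjoint}(i), its lines are of two kinds: the
pencil of lines through a point $a\in E$, which has $P_a$ as a cocircuit,
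and the pairs of disjoint lines of $M$.

Apply the construction again, using the cocircuits $P_a$ for the pencils. We
obtain a simple valuated matroid $\mu^{**}$, whose points are those of $M$
and one new point for each pair of disjoint lines. By Theorem
\ref{thm:adjoint}(i), three distinct points of $\mu^{**}$ are collinear if
and only if they belong to the same line of $M$, each new point being placed
on its two lines only. This is one stage of Hall's free completion.

We claim that $\mu^{**}$ extends $\mu$. On collinear triples of $E$ both are
infinite. On a basis, this is \eqref{eq:bidual} for $\Sigma'=\Sigma$. Indeed
$D_{\mu^*}(P_a,P_b,P_c)=D_\Sigma(P_a,P_b,P_c)$, since replacing a pair by
another one spanning the same line changes $\Sigma$ and all the $P_a$ by the
same constant.

Iterating, we get an increasing sequence of finite valuated matroids. In
their union any two lines meet and there is a quadrangle, so the underlying
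matroid is a projective plane, namely the free completion $\Pi$. The only
choices made are the additive constants in the cocircuits, and they affect
the result only by a rescaling. The last assertion follows.
\end{proof}

\subsection{The building}\label{ss:building}
A \emph{valuation} on a projective plane is a symmetric function $\nu$ with
values in $[0,\infty]$, defined on pairs of points and on pairs of lines,
with the following properties.
\begin{enumerate}[label=(U\arabic*)]
\item Each line contains two points with $\nu=0$, and dually.
\item $\nu(p,q)=\infty$ if and only if $p=q$.
\item $\nu$ is ultrametric on the points of each line, and dually.
\item If $p_0,p_1,\dots,p_6=p_0$ is a closed chain of incident elements,
then
\[
\nu(p_0,p_2)+\nu(p_1,p_3)=\nu(p_3,p_5)+\nu(p_4,p_6).
\]
\end{enumerate}
By \cite{SVM11}, \emph{every projective plane with a valuation is the plane
at infinity of a real Euclidean building of type $A_2$, the valuation being
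the one defined by a point of the building.}

\begin{proof}[Proof of Corollary \ref{cor:building}]
We still write $\mu$ for the extension to $\Pi$. Fix a basis
$B=\{e_1,e_2,e_3\}$, and rescale so that $\mu(B)=0$ and
$\min_j\mu(B-e_j+a)=0$ for every point $a$. By \eqref{eq:cov}, every
cocircuit then attains its minimum on $B$. It follows that $\mu\geq0$, and
that the triples with $\mu=0$ form a matroid $M_0$ without loops. We can
thus apply Lemmas \ref{lem:flat} and \ref{lem:ultra}, with $x=0$, to all
finite subsets containing $B$. Define
\[
\nu(a,b)=\min_c\mu(a,b,c),\qquad
\nu(ab,ac)=\mu(a,b,c)-\nu(a,b)-\nu(a,c).
\]
The second number depends only on the two lines, because
$L=\mu(a,b,\cdot)-\nu(a,b)$ is the unique cocircuit of $ab$ with minimum
$0$. It is nonnegative, because $L(c)\geq\nu(a,c)$ by Lemma \ref{lem:ultra}.
Property (U2) is clear, and (U3) for points is Lemma \ref{lem:ultra}.

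Fix a point $a$ and a line $ag$. Choose $h$ with $\mu(a,g,h)=\nu(a,g)$. Then
$\nu(ag,ah)=0$, which is (U1) for lines. The three-term relation with pivot
$a$ gives
\[
\nu(ab,ac)\geq\min\{\nu(ab,ag)+\nu(ac,ah),\ \nu(ab,ah)+\nu(ac,ag)\},
\]
which implies (U3) for lines.

Let $\ell$ be a line, with cocircuit $L$ of minimum $0$, say $L(e_3)=0$. Let
$a$ and $b$ be its intersections with $e_1e_3$ and $e_2e_3$. By Lemma
\ref{lem:flat}, neither is parallel to $e_3$ in $M_0$. The closures of
$\{e_1,e_3\}$ and $\{e_2,e_3\}$ in $M_0$ contain $a$ and $b$ respectively,
and meet in the parallel class of $e_3$. So $a$ and $b$ are independent in
$M_0$, which is (U1) for points.

If the chain in (U4) is a triangle, we name its vertices $a,b,c$ so that the
line $bc$ is $p_0$ or $p_3$. Both sides are then equal to
$\mu(a,b,c)-\nu(b,c)$. For any other chain, either $p_0$ and $p_3$ are
incident and both sides are infinite, or the two halves of the chain
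coincide. So $\nu$ is a valuation on $\Pi$, and the corollary follows from
the theorem quoted above.
\end{proof}

\subsection{Complements}
Suppose that $\mu=\val\circ\det$ for a configuration of vectors in $K^3$,
where $K$ is a valued field. The valuations of the determinants of the cross
products $a\times b$ define a valuated matroid that satisfies
\eqref{eq:meet}. By Theorem \ref{thm:adjoint}(iii), it is bounded below by
$\Sigma$.

This bound need not be attained by any realization. Delete one point from
the Pappus configuration, and give the remaining eight points the trivial
valuation. The three lines of the configuration that passed through the
deleted point are concurrent in every realization over a field, by Pappus'
theorem. By Theorem \ref{thm:adjoint}(i), they form a basis of $\Sigma$. So
the plane $\Pi$ of Theorem \ref{thm:completion} is not defined over a field,
even though $\mu$ is.

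\end{document}
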